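\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Radial entire solutions of $(-\Delta)^m u=e^u$ via convexity]{Radial entire solutions of the polyharmonic equation $(-\Delta)^m u=e^u$ via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farina and Ferrero which describes the initial data of the radial entire solutions of $(-\Delta)^m u=e^u$ in $\R^n$. For $m$ even and $n\ge3$ these data form the subgraph of a continuous, strictly decreasing function. We show that they form a closed convex set, so that this function is concave, and we deduce both properties from concavity. We also give short proofs of the estimates at infinity for radial solutions and of the related results on stability outside a compact set.
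\end{abstract}

\maketitle

\section{Introduction}

This paper deals with entire solutions, that is classical solutions defined on the whole space, of
\begin{equation}\label{eq}
(-\Delta)^m u=e^u \qquad\text{in }\R^n .
\end{equation}
For $m=1$ this is the Gelfand equation. Radial solutions are found by solving
\begin{equation}\label{Cauchy}
\begin{cases}
(-\Delta)^m u(r)=e^{u(r)},\\
\Delta^k u(0)=a_k,\quad (\Delta^k u)'(0)=0 \qquad\text{for } k=0,\dots,m-1,
\end{cases}
\end{equation}
and the basic question is for which $a=(a_0,\dots,a_{m-1})\in\R^m$ the solution is global.

For $\Delta^m u=e^u$, nonexistence in the plane and existence for $m\ge2$, $n\ge 3$ go back to Walter \cite{W1,W2}; see the account in \cite{LY}. Problem \eqref{Cauchy} with $m=2$ was studied in \cite{AGG,BFFG}, and its analogue for power nonlinearities in \cite{DLS}. The answer for every $m$ is due to Farina and Ferrero \cite{FF}. If $m$ is odd, all solutions are global. If $m$ is even, none is global for $n\le2$, while for $n\ge3$ the solution is global exactly when $a_{m-1}$ does not exceed a negative threshold, which is continuous and strictly decreasing in $a_1,\dots,a_{m-2}$. Our main purpose is to give a simpler proof of this theorem, stated below as Theorem \ref{t:even}. The later papers \cite{HY1,HY2} use it by quoting \cite{FF}, and we know of no other proof.

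The proof in \cite{FF} treats each property of the threshold separately. Closedness of the set of admissible data comes from an analysis of blow-up and from continuous dependence. Lower semicontinuity takes a three-step argument, based on a comparison principle for the $2m$ functions $\Delta^ku$, $(\Delta^ku)'$. Strict monotonicity requires the limit of $\Delta^{m-1}u$ for the threshold solutions, which is found by means of an explicit barrier with a special form for $n=3$.

We replace these three arguments by one observation. At each radius, the Picard iterates of \eqref{Cauchy} are convex functions of $a$, and the solution is global if and only if they all stay below a certain linear function of $a$. Thus the admissible data form an intersection of closed convex sets, see \eqref{key}. The threshold is therefore concave, and hence continuous. Moreover, the barrier which produces one global solution also shows that the threshold tends to $0$ when any one of its variables tends to $-\infty$. A negative concave function with this property is strictly decreasing. Apart from local solvability and regularity for \eqref{Cauchy}, the proof uses only elementary real analysis.

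Monotone iteration is classical, and sub- and supersolutions were applied to \eqref{eq} in \cite{HY2}. The use of convexity of a set of initial data is known from heat equations with a convex nonlinearity, see Lions \cite{L}; we have not seen it applied to \eqref{Cauchy}. Other borrowed ideas are credited where they occur.

Sections \ref{s:exist} and \ref{s:stab} contain the statements. Sections \ref{s:int}--\ref{s:proof} contain the whole proof of the existence theorems. Sections \ref{s:asym} and \ref{s:stabproof}, which are not needed for that proof, treat the behavior at infinity and stability. Local solvability is recalled in the appendix. Results of \cite{FF} are numbered as in the arXiv version of March 2014.

\section{Existence and behavior at infinity of radial entire solutions}\label{s:exist}

Let $u_a$ be the maximal solution of \eqref{Cauchy}. For $\alpha\in\R$ put
\[
\A:=\{a\in\R^m: u_a\text{ is global}\},\qquad
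\A_\alpha:=\{\beta\in\R^{m-1}:(\alpha,\beta)\in\A\}.
\]
The odd case is elementary, and we include it for completeness.

\begin{theorem}[{\cite[Theorem 2.1]{FF}}]\label{t:odd}
If $m$ is odd, then $\A=\R^m$ in every dimension $n\ge1$.
\end{theorem}

In the even case we write $\beta=(\beta',\beta_{m-1})$ with $\beta'\in\R^{m-2}$, where $\R^0=\{0\}$. Parts (i)--(iv) of the next statement are \cite[Theorem 2.2]{FF}. Part (v) is additional information given by our proof.

\begin{theorem}\label{t:even}
Let $m\ge2$ be even and let $\alpha\in\R$.
\begin{itemize}
\item[(i)] If $n\le2$, then $\A_\alpha=\emptyset$.
\end{itemize}
If $n\ge3$, there is a function $\Phi_\alpha:\R^{m-2}\to(-\infty,0)$ with the following properties:
\begin{itemize}
\item[(ii)] $\A_\alpha=\{\beta:\beta_{m-1}\le\Phi_\alpha(\beta')\}$, and in particular $\A_\alpha\neq\emptyset$;
\item[(iii)] $\Phi_\alpha$ is continuous, and $\A_\alpha$ is a closed set whose boundary is the graph of $\Phi_\alpha$ and whose interior is $\{\beta:\beta_{m-1}<\Phi_\alpha(\beta')\}$;
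\item[(iv)] if $m\ge4$, then $\Phi_\alpha$ is strictly decreasing in each variable;
\item[(v)] $\Phi(\alpha,\beta'):=\Phi_\alpha(\beta')$ is concave on $\R^{m-1}$, is strictly decreasing in $\alpha$ too, and tends to $0$ when one variable tends to $-\infty$ and the others are fixed.
\end{itemize}
\end{theorem}

We turn to the behavior of global solutions at infinity. Throughout the paper $c$ and $C$ are positive constants which may change from line to line.

\begin{theorem}\label{t:asym}
Let $m,n\ge1$, $a\in\A$ and $u=u_a$.
\begin{itemize}
\item[(i)] If $(-1)^ka_k\le0$ for some $k\in\{1,\dots,m-1\}$, then $u(r)\le-cr^4$ for large $r$.
\item[(ii)] If $n\le2m-1$, then $u(r)\le-cr$ for large $r$.
\item[(iii)] In all cases $u(r)\le-2m\log r+C$ for large $r$.
\item[(iv)] If $m$ is even and $a=(\alpha,\beta)$, then $u(r)/r^{2m-2}$ has a finite limit as $r\to+\infty$. The limit is negative if $\beta$ is interior to $\A_\alpha$, and zero if $\beta\in\partial\A_\alpha$.
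\end{itemize}
\end{theorem}

This contains all the assertions on radial solutions in \cite[Theorem 2.5]{FF}. There, (i) and (ii) are stated for $m$ odd, and (iii) for $m$ even and $\beta\in\partial\A_\alpha$.

\section{Stability outside a compact set}\label{s:stab}

Let $E_m(\varphi)$ stand for $\int_{\R^n}|\Delta^{m/2}\varphi|^2dx$ if $m$ is even, and for $\int_{\R^n}|\nabla\Delta^{(m-1)/2}\varphi|^2dx$ if $m$ is odd.

\begin{definition}
An entire solution $u$ of \eqref{eq} is stable outside a compact set if, for some compact $K\subset\R^n$, one has $\int_{\R^n}e^u\varphi^2dx\le E_m(\varphi)$ for all $\varphi\in C_c^\infty(\R^n\setminus K)$.
\end{definition}

\begin{theorem}\label{t:stab}
Let $m,n\ge1$. An entire solution $u$ of \eqref{eq} is stable outside a compact set in each of the following cases:
\begin{itemize}
\item[(i)] $u=u_a$ with $(-1)^ka_k\le0$ for some $k\in\{1,\dots,m-1\}$;
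\item[(ii)] $u$ is radial and $n\le2m-1$;
\item[(iii)] $m$ is even and $u=u_{(\alpha,\beta)}$ with $\beta$ interior to $\A_\alpha$;
\item[(iv)] $n=2m$ and $u$ is a spherical solution, that is
$e^{u(x)}=(2m)!\,\big(\frac{2\lambda}{1+\lambda^2|x-x_0|^2}\big)^{2m}$ with $\lambda>0$ and $x_0\in\R^n$.
\end{itemize}
\end{theorem}

This contains \cite[Theorems 3.3--3.6]{FF}. Our proof does not need the logarithmic Hardy--Rellich inequalities developed in \cite{FF} for this purpose. We do not revisit those inequalities, nor the results of \cite{FF} on global stability and on nonradial solutions in dimension one.

\section{An integral equation and a Liouville lemma}\label{s:int}

For a locally bounded measurable function $f$ on $[0,+\infty)$ define
\begin{equation}\label{I}
If(r):=\int_0^r s^{1-n}\int_0^s t^{n-1}f(t)\,dt\,ds
=\int_0^r\Big(\int_t^r (t/s)^{n-1}ds\Big)f(t)\,dt .
\end{equation}
The function $If$ is continuous, and $I$ preserves inequalities on every interval $[0,r]$. The second expression in \eqref{I} gives
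\begin{equation}\label{Ibound}
If(r)\le\int_0^r tf(t)\,dt\qquad\text{if } n\ge3 \text{ and } f\ge0 .
\end{equation}
We shall use the polynomials
\[
p_k(r):=I^k1=\frac{r^{2k}}{\prod_{i=1}^k2i(n+2i-2)},\qquad
P_a:=\sum_{k=0}^{m-1}a_kp_k,\qquad Q_a:=\sum_{k=0}^{m-2}a_kp_k .
\]
For continuous $f$, the function $w=If$ is the radial solution of $\Delta w=f$ with $w(0)=w'(0)=0$. Hence \eqref{Cauchy} is equivalent to
\begin{equation}\label{Volterra}
u=P_a+(-1)^mI^me^u .
\end{equation}

The next lemma is \cite[Proposition 2.1]{FF}, which is deduced there from a theorem of Mitidieri and Pohozaev \cite{MP}. Their test function method gives a direct proof.

\begin{lemma}\label{l:Liouville}
No entire solution of \eqref{eq} is bounded from below.
\end{lemma}

\begin{proof}
Otherwise $e^u\ge\kappa(1+u^2)$ in $\R^n$ for some $\kappa>0$. The function $\phi(x)=(1-|x|^2/R^2)_+^{4m}$ belongs to $C_c^{2m}(\R^n)$ and satisfies $|\Delta^m\phi|\le CR^{-2m}\phi^{1/2}$, since each derivative lowers the exponent $4m$ by at most one. Integration by parts and Young's inequality give
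\[
\kappa\int_{\R^n}(1+u^2)\phi\,dx\le\int_{\R^n}u\,(-\Delta)^m\phi\,dx
\le\kappa\int_{\R^n}u^2\phi\,dx+CR^{n-4m}.
\]
Thus $R^n\le CR^{n-4m}$ with $C$ independent of $R$, which is false for large $R$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $u$ be a global solution of \eqref{Cauchy} and let $1\le k\le m-1$. If $\Delta^ku(r)\to L\in[-\infty,+\infty]$ as $r\to+\infty$, then $u/p_k\to L$ and $L\le0$.
\end{lemma}

\begin{proof}
By l'H\^opital's rule, applied twice, $f/p_j\to L$ implies $If/p_{j+1}\to L$ for continuous $f$. Since $u=\sum_{j<k}a_jp_j+I^k(\Delta^ku)$, we get $u/p_k\to L$. Lemma \ref{l:Liouville} excludes $L>0$.
\end{proof}

\section{The case $m$ even}\label{s:even}

In this section $m\ge2$ is even. We begin with a necessary condition for global existence. The sign of $\Delta^{m-1}u$ on which it rests is known from \cite[Lemma 6.3]{FF} and \cite[Theorem 1.1]{LY}.

\begin{lemma}\label{l:apriori}
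If $a\in\A$, then $n\ge3$, $a_{m-1}<0$ and $u_a\le Q_a$.
\end{lemma}

\begin{proof}
The function $\Delta^{m-1}u_a=a_{m-1}+Ie^{u_a}$ increases strictly to
\begin{equation}\label{ell}
\ell(a):=a_{m-1}+\int_0^\infty s^{1-n}\int_0^s t^{n-1}e^{u_a(t)}\,dt\,ds ,
\end{equation}
and $\ell(a)\le0$ by Lemma \ref{l:limit}. Hence $a_{m-1}<0$ and $\int_1^\infty s^{1-n}ds<\infty$, that is $n\ge3$. Finally $u_a=Q_a+I^{m-1}(\Delta^{m-1}u_a)\le Q_a$.
\end{proof}

Equation \eqref{Volterra} reads $u=T_au$, where $T_av:=P_a+I^me^v$ preserves order. Its Picard iterates
\[
w_0^a:=P_a,\qquad w_{j+1}^a:=T_aw_j^a
\]
are continuous on all of $[0,+\infty)$, whether or not $a\in\A$. They increase with $j$, because $w_1^a\ge w_0^a$.

\begin{lemma}\label{l:iteration}
For $a\in\R^m$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $a\in\A$;
\item[(ii)] there is $v\in C([0,+\infty))$ such that $T_av\le v$;
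\item[(iii)] there is $v\in C([0,+\infty))$ such that $w_j^a\le v$ for all $j$.
\end{itemize}
When they hold, $w_j^a\uparrow u_a$ pointwise.
\end{lemma}

\begin{proof}
If (i) holds, then $v=u_a$ satisfies (ii). If (ii) holds, then $w_0^a\le T_av\le v$, and (iii) follows by induction. If (iii) holds, then $w:=\lim_jw_j^a$ is locally bounded, and $w=T_aw$ by monotone convergence. So $w$ is continuous and solves \eqref{Volterra} on $[0,+\infty)$, and $w=u_a$ by uniqueness.
\end{proof}

We come to the key step. Inequalities between vectors are meant componentwise.

\begin{lemma}\label{l:convex}
The set $\A$ is closed and convex. If $a\in\A$ and $b\le a$, then $b\in\A$ and $u_b\le u_a$.
\end{lemma}

\begin{proof}
For all $j$ and $r$, the function $a\mapsto w_j^a(r)$ is convex and nondecreasing on $\R^m$. Indeed this is true for $P_a(r)$, and both properties are preserved by taking the exponential, by applying $I$, and by adding $P_a$. Being finite and convex, this function is also continuous. By Lemmas \ref{l:apriori} and \ref{l:iteration},
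\begin{equation}\label{key}
\A=\bigcap_{j\ge0}\ \bigcap_{r\ge0}\ \{a\in\R^m: w_j^a(r)\le Q_a(r)\}.
\end{equation}
Since $Q_a(r)$ is linear in $a$, every set on the right is closed and convex. If $b\le a\in\A$, then $w_j^b\le w_j^a\le u_a$, and Lemma \ref{l:iteration} gives the last assertion.
\end{proof}

It remains to produce global solutions. We use the polynomial barrier of \cite[Lemma 6.6]{FF}, and observe that it works whichever initial value is lowered. Let $\e_0,\dots,\e_{m-1}$ be the standard basis of $\R^m$.

\begin{lemma}\label{l:barrier}
Let $n\ge3$, let $a\in\R^m$ satisfy $a_{m-1}<0$, and let $0\le k\le m-1$. Then $a-\tau\e_k\in\A$ for all large $\tau$.
\end{lemma}

\begin{proof}
Put $\eps:=-a_{m-1}/2$ and $v_\tau:=P_a-\tau p_k+\eps p_{m-1}$. The polynomial $v_0$ has degree $2m-2\ge2$ and a negative leading coefficient. By dominated convergence, $\int_0^\infty te^{v_\tau(t)}dt\le\eps$ for large $\tau$. Then $Ie^{v_\tau}\le\eps$ by \eqref{Ibound}, so that
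\[
T_{a-\tau\e_k}v_\tau\le P_a-\tau p_k+\eps I^{m-1}1=v_\tau .
\]
Lemma \ref{l:iteration} applies.
\end{proof}

\section{Proof of Theorems \ref{t:odd}--\ref{t:even}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:odd}]
We argue as in \cite{FF,HY1}. By \eqref{Volterra} we have $u_a\le P_a$, and then $u_a\ge P_a-I^me^{P_a}$. So $u_a$ is bounded on bounded intervals, and it is global by Proposition \ref{p:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:even}]
Part (i) follows from Lemma \ref{l:apriori}. Let $n\ge3$ and $y\in\R^{m-1}$. The set $\{s\in\R:(y,s)\in\A\}$ is nonempty by Lemma \ref{l:barrier} with $k=m-1$, and it lies in $(-\infty,0)$ by Lemma \ref{l:apriori}. By Lemma \ref{l:convex} it is a closed half-line $(-\infty,\Phi(y)]$, and necessarily $\Phi(y)<0$. This proves (ii), with $\Phi_\alpha:=\Phi(\alpha,\cdot)$.

The subgraph of $\Phi$ is the convex set $\A$. Thus $\Phi$ is a finite concave function on $\R^{m-1}$, and so it is continuous. Part (iii) follows.

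Now let $f:\R\to(-\infty,0)$ be obtained from $\Phi(y_0,\dots,y_{m-2})$ by freezing all variables except $y_k$. For every $\eps>0$, Lemma \ref{l:barrier} with $a=(y,-\eps)$ gives $f(t)\ge-\eps$ for all sufficiently negative $t$. Hence $f(t)\to0$ as $t\to-\infty$. Given $s<t$, we can therefore choose $\sigma<s$ with $f(\sigma)>f(s)$, and concavity yields
\[
\frac{f(t)-f(s)}{t-s}\le\frac{f(s)-f(\sigma)}{s-\sigma}<0 .
\]
This proves (iv) and (v).
\end{proof}

\section{Proof of Theorem \ref{t:asym}}\label{s:asym}

\begin{proof}[Proof of (i)--(iii)]
For $0\le k\le m$ put $z_k:=(-\Delta)^ku$ and $M_k(r):=\int_0^rt^{n-1}z_k(t)\,dt$. Then $z_m=e^u>0$ and
\begin{equation}\label{flux}
-z_k'(r)=r^{1-n}M_{k+1}(r)\qquad\text{for } 0\le k\le m-1 .
\end{equation}

{\bf Case 1.} Suppose that one of $z_1,\dots,z_{m-1}$ is not everywhere positive, as happens under the assumption of (i). Let $z_k$ be the last such function. By \eqref{flux} it decreases strictly, so it has a limit $L\in[-\infty,0)$. Since $\Delta^ku\to(-1)^kL$, Lemma \ref{l:limit} shows that $k$ is even and that $u/p_k\to L$. Hence $u(r)\le-cr^4$ for large $r$, and all three estimates hold.

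{\bf Case 2.} Suppose that $z_1,\dots,z_m$ are positive. Then $M_1,\dots,M_m$ increase, and $z_0,\dots,z_{m-1}$ decrease by \eqref{flux}. For $1\le k\le m-1$ we obtain
\[
M_k(r)\ge\frac{r^n}{n}\big(z_k(r)-z_k(2r)\big)
=\frac{r^n}{n}\int_r^{2r}s^{1-n}M_{k+1}(s)\,ds\ge cr^2M_{k+1}(r);
\]
similar estimates appear in \cite[Section 4]{LY} and \cite[Section 3]{HY2}. Consequently
\[
-u'(r)=r^{1-n}M_1(r)\ge cr^{2m-1-n}M_m(r).
\]
Since $M_m(r)\ge M_m(1)>0$ for $r\ge1$, this gives (ii). Since $u$ decreases, we also have $M_m(r)\ge r^ne^{u(r)}/n$. Hence $(e^{-u})'\ge cr^{2m-1}$ and $e^{-u}\ge cr^{2m}$, which is (iii).
\end{proof}

\begin{proof}[Proof of (iv)]
Write $p:=p_{m-1}$. By Lemma \ref{l:limit} and \eqref{ell}, $u/p\to\ell(a)\in(a_{m-1},0]$. In view of Theorem \ref{t:even}, it suffices to show that $\ell(a)<0$ if and only if $a+\delta\e_{m-1}\in\A$ for some $\delta>0$.

If $b:=a+\delta\e_{m-1}\in\A$, then $u_a\le u_b$ by Lemma \ref{l:convex}, and \eqref{ell} gives $\ell(a)\le\ell(b)-\delta<0$.

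Conversely, let $\ell(a)=-2\eta<0$ and put $V:=p\,e^{u+\eta p}$. Since $(u+\eta p)/p\to-\eta$, the function $tV(t)$ is integrable on $(0,+\infty)$. Define
\[
g(r):=\eta\exp\Big(-\int_r^\infty tV(t)\,dt\Big),\qquad \delta:=g(0)>0,\qquad v:=u+gp .
\]
Then $g$ increases, $g\le\eta$ and $g'=rVg$. We have $0\le e^v-e^u\le gp\,e^v\le gV$, so \eqref{Ibound} gives $I(e^v-e^u)\le g-\delta$. As $g$ increases, $I^{m-1}(g-\delta)\le(g-\delta)p$. Therefore
\[
T_{a+\delta\e_{m-1}}v=u+\delta p+I^m(e^v-e^u)\le u+gp=v ,
\]
and $a+\delta\e_{m-1}\in\A$ by Lemma \ref{l:iteration}.
\end{proof}

\section{Proof of Theorem \ref{t:stab}}\label{s:stabproof}

In all four cases $e^{u(x)}=O(|x|^{-2m-1})$ at infinity, by Theorem \ref{t:asym} or by the explicit formula. It is therefore enough to prove that
\begin{equation}\label{HR}
16^{-m}\int_{\R^n}|x|^{-2m-1/2}\varphi^2\,dx\le E_m(\varphi)
\qquad\text{for all }\varphi\in C_c^\infty(\{|x|>1\}).
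\end{equation}
We follow the familiar route of iterating the weighted Hardy inequality
\begin{equation}\label{Hardy}
\frac{(n-2-s)^2}{4}\int_{\R^n}|x|^{-s-2}\psi^2\,dx\le\int_{\R^n}|x|^{-s}|\nabla\psi|^2\,dx ,
\qquad\psi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
It holds for all $n\ge1$ and $s\in\R$: multiply the identity $\operatorname{div}(|x|^{-s-2}x)=(n-2-s)|x|^{-s-2}$ by $\psi^2$, integrate by parts and use the Cauchy--Schwarz inequality. If $s\in\frac12+\mathbb Z$, the constant in \eqref{Hardy} is at least $1/16$ in every dimension.

Let $|D^j\varphi|^2:=\sum_{i_1,\dots,i_j}(\partial_{i_1}\cdots\partial_{i_j}\varphi)^2$. Plancherel's theorem and $m$ applications of \eqref{Hardy} to the derivatives of $\varphi$, with $s=\frac12,\frac52,\dots,2m-\frac32$, give
\begin{align*}
E_m(\varphi)&=\int_{\R^n}|D^m\varphi|^2dx\ge\int_{\R^n}|x|^{-1/2}|D^m\varphi|^2dx\\
&\ge\frac1{16}\int_{\R^n}|x|^{-5/2}|D^{m-1}\varphi|^2dx\ge\dots\ge16^{-m}\int_{\R^n}|x|^{-2m-1/2}\varphi^2dx .
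\end{align*}
This is \eqref{HR}. \qed

\appendix
\section{Local solvability}

We recall the standard facts about \eqref{Cauchy} used above.

\begin{proposition}\label{p:local}
For every $a\in\R^m$, equation \eqref{Volterra} has a unique maximal continuous solution $u_a$, defined on an interval $[0,R_a)$. If $R_a<\infty$, then $u_a$ is unbounded. The function $x\mapsto u_a(|x|)$ is smooth for $|x|<R_a$.
\end{proposition}

\begin{proof}
By \eqref{I}, $(-1)^mI^mf(r)=\int_0^rG(r,t)f(t)\,dt$ with $G$ continuous on $\{0\le t\le r\}$. Suppose that a bounded solution is given on $[0,R)$, where $0\le R<\infty$; for $R=0$ nothing is given. For $r\ge R$ the equation becomes
\[
u(r)=F(r)+\int_R^rG(r,t)e^{u(t)}dt
\]
with $F$ known and continuous. For small $h>0$ the right-hand side is a contraction of the closed unit ball centered at $F$ in $C([R,R+h])$. This gives existence, uniqueness and the continuation property. Finally, the functions $\Delta^ku_a(|x|)$, $0\le k\le m-1$, are of class $C^2$ and solve a semilinear elliptic system with smooth nonlinearity, so they are smooth by elliptic regularity.
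\end{proof}

\end{document}
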